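\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cu}{C^{\rm u}}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
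\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Invariants of irreducible groups]{Automorphisms of rings of invariants \\ of irreducible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar conjectured that a polynomial automorphism of $\Aff^n$ commuting with a finite irreducible linear group is linear. We prove this for $n\leq 5$ over every field, and disprove it for $n=6$ over every field. In characteristic $0$ it fails for every composite $n$ other than $4$ and, possibly, $9$.
\end{abstract}

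\maketitle

Fix a field $k$ and a finite, geometrically reduced subgroup scheme $G\subset\GL_n$, acting on $V=k^n$ and on $k[\bx]=k[x_1,\dots,x_n]$. We write $\Cu(G)$ for the group of automorphisms of $\Aff^n_k$ that commute with $G$, fix the origin, and have the identity as their differential there.

Suppose that $G$ has no pseudo-reflections and no nonzero invariant vectors, and that $\chr k\nmid |G|$. By a theorem of Koll\'ar \cite[Thm.~1]{Kol},
$$
\aut\bigl(k[\bx]^G\bigr)\cong \Cu(G)\rtimes\bigl({\bf N}(G,\GL_n)/G\bigr)(k),
$$
where ${\bf N}$ is the normalizer. The second factor is the group of graded automorphisms. For the first factor he proposed the following.

\begin{conj}[{\cite[Conj.~2]{Kol}}]\label{conj}
For every field $k$ and every finite, geometrically reduced $G\subset\GL_n$ that is irreducible over $k$, the group $\Cu(G)$ is trivial.
\end{conj}

He proved this for $n=2$, for $n=3$ when $k=\CC$, and for the groups that he calls birationally irreducible \cite[Thm.~3]{Kol}. We find the exact dimension in which the conjecture first fails.

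\begin{thm}\label{low.thm}
Conjecture~\ref{conj} holds for $n\leq 5$, over every field.
\end{thm}

\begin{thm}\label{counter.thm}
Conjecture~\ref{conj} fails for $n=6$, over every field. More generally, there is a finite, geometrically reduced, absolutely irreducible $G\subset\GL_n$ without pseudo-reflections such that $\Cu(G)\neq\{1\}$ whenever
\begin{enumerate}
\item $k$ is arbitrary and $n=ab$ with $1<a<b$, or
\item $\chr k=0$, $n$ is composite and $n\neq 4,9$.
\end{enumerate}
\end{thm}

Theorem~\ref{low.thm} needs no assumption on $|G|$ or on pseudo-reflections. Together with Koll\'ar's theorem it determines the automorphisms of the ring of invariants.

\begin{cor}\label{inv.cor}
Let $2\leq n\leq 5$, and let $G\subset\GL_n$ be finite, irreducible over $k$, without pseudo-reflections, and of order prime to $\chr k$. Then
$$
\aut\bigl(k[\bx]^G\bigr)=\bigl({\bf N}(G,\GL_n)/G\bigr)(k).\qed
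$$
\end{cor}

This too fails for $n=6$, see Example~\ref{six.exmp}. We do not settle every dimension. In characteristic $0$ the cases left undecided are $n=9$ and the primes $n\geq 7$. In positive characteristic we also say nothing about the squares of larger primes.

The starting point is a criterion valid in all dimensions. We call a nontrivial $\ga$-action on $\Aff^n$ {\it homogeneous} if it has the form
$$
\rho_s(\bx)=\bx+\textstyle\sum_{j\geq 1}s^j\rho^{(j)}(\bx),
$$
where, for some rational $r>0$, each nonzero $\rho^{(j)}$ is homogeneous of degree $1+rj$.

\begin{thm}\label{crit.thm}
Let $G\subset\GL_n$ be a geometrically reduced subgroup scheme, not necessarily finite. Then $\Cu(G)\neq\{1\}$ iff $G$ commutes with a homogeneous $\ga$-action. In this case the following hold.
\begin{enumerate}
\item There is a birational map $\PP^{n-1}\map\PP^1\times Y$ whose composite with the projection to $Y$ is equivariant for a rational $G$-action on $Y$.
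\item If $G$ is finite, then $\Cu(G)$ contains the additive group of an infinite dimensional $k$-vector space.
\item If $G$ is irreducible over $k$, then there is a $G$-equivariant rational map $\PP^{n-1}\map\PP^{n-1}$ whose image has dimension at most $n-3$.
\end{enumerate}
\end{thm}

Part (1) recovers \cite[Thm.~3]{Kol}, with fibers of dimension $1$. In part (3), the method of \cite{Kol} gives the bound $n-2$. The bound $n-3$ is attained for $n=6$ by Example~\ref{six.exmp}. It settles $n\leq 3$ at once, and it has the following consequence.

\begin{cor}\label{ed.cor}
Conjecture~\ref{conj} holds if the essential dimension of $G$ over $k$ is at least $n-1$. In particular, it holds for every irreducible $G\subset\GL_n(\CC)$ of prime power order that has no faithful representation of dimension $<n$.
\end{cor}

This applies to the Heisenberg groups in dimension $\ell^j$, for $\ell$ prime, which are birationally reducible when $j\geq 2$.

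For $n=2$ and $k=\CC$ the conjecture goes back to \cite{AZ}. The quotients $\CC^n/G$ whose $\alpha$-invariant is at least $1$ are treated in \cite{CDP}. Birationally rigid and solid actions on $\PP^3$ and $\PP^4$ are studied in \cite{CS,CMS}. They do not exhaust the irreducible ones: the standard representations of $A_5$ and $A_6$, and all imprimitive groups with two blocks in dimension $4$, are birationally reducible \cite[Sec.~4]{Kol}.

Kurth \cite{Kur} found nonlinear automorphisms of $\CC^3\otimes\CC^5\otimes\CC^{13}$ that commute with $\SL_3\times\SL_5\times\SL_{13}$. Restricting to a finite irreducible subgroup, one sees that his result already contradicts Conjecture~\ref{conj} for $n=195$. Our examples are also tensor products.

In characteristic $0$, the passage from two $\gm$-actions to a $\ga$-action is due to Flenner and Zaidenberg \cite{FZ}, see also \cite{AG}. Our version is modeled on the homogenization of \cite{DHM}. The idea that a $\ga$-action on a cone yields a pair that is not log canonical comes from \cite{KPZ}, and the local estimates are variants of Corti's inequality \cite[Thm.~3.1]{Cor}.

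\section{Examples}

If $\rho$ is a homogeneous $\ga$-action commuting with $G$, then $\rho_1$ is a nontrivial element of $\Cu(G)$. All our examples are of this kind.

\begin{exmp}\label{six.exmp}
Write a point of $\CC^6=\CC^2\otimes\CC^3$ as a pair $(p,q)$ of vectors in $\CC^3$, and set
$$
\omega:=p\times q,\qquad \xi:=(\omega_2\omega_3,\ \omega_3\omega_1,\ \omega_1\omega_2),\qquad \eta:=\omega\times\xi .
$$
For general $(p,q)$, the vector $\eta$ lies in the plane $\langle p,q\rangle$, and $\xi\cdot\eta=0$. So $z\mapsto z+s(\xi\cdot z)\eta$ is a transvection of this plane, and
$$
\rho_s(p,q):=\bigl(p+s(\xi\cdot p)\eta,\ q+s(\xi\cdot q)\eta\bigr)
$$
leaves $\omega$, $\xi$ and $\eta$ unchanged. Hence $\rho$ is a homogeneous $\ga$-action, given by polynomials of degree $11$. It commutes with $\SL_2$, and with the group $A_4\subset\SL_3$ generated by the cyclic permutations and the even sign changes. So the irreducible group $Q_8\times A_4\subset\GL_6(\CC)$, of order $96$, is a counterexample to Conjecture~\ref{conj}.
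\end{exmp}

Given $G_1\subset\GL(U)$ and $G_2\subset\GL(W)$, let $G_1\otimes G_2$ be the image of $G_1\times G_2$ in $\GL(U\otimes W)$. It is absolutely irreducible if both factors are. If $\dim U,\dim W\geq 2$, then it has no pseudo-reflections. Indeed, a hyperplane section of $\PP(U)\times\PP(W)$ maps onto both factors, so $g_1\otimes g_2$ can fix it pointwise only if $g_1$ and $g_2$ are scalars. In this section $G_1$ and $G_2$ are finite and geometrically reduced.

\begin{prop}\label{unequal.prop}
Let $a=\dim U$ and $b=\dim W$ satisfy $1<a<b$. Assume that either $\gcd(a,b)=1$, or $G_2$ contains no nontrivial scalars. Then $\Cu(G_1\otimes G_2)\neq\{1\}$.
\end{prop}

Proof. The image $\bar G_2\subset\PGL(W)$ acts faithfully on the Grassmannian $\Gr(a,W)$. Let $L$ be its function field, $K:=L^{\bar G_2}$, and $P\subset W_L$ the tautological subspace. Then $\spec L\to\spec K$ is a $\bar G_2$-torsor. So $\End(W_L)$ descends to a central simple $K$-algebra of degree $b$, and $\Hom(W_L,P)$ descends to a right ideal of reduced dimension $a$.

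This algebra is split. Indeed, its index divides $\gcd(a,b)$, and if $G_2=\bar G_2$ then $W_L$ itself descends. So the ideal has the form $\Hom(W',P')$ for a $K$-vector space $W'$ and a subspace $P'$ of dimension $a\geq 2$. It contains an element $N$ with $N^2=0$ and $N|_{P'}\neq 0$. Equivalently, we have a $G_2$-equivariant rational map $N:\Gr(a,W)\map\End(W)$ such that $N(P)$ has square zero, has image in $P$, and is nonzero on $P$.

View $X\in U\otimes W$ as a linear map $U^*\to W$, and $N$ as a function of its image. Choose a form $h$ of positive degree in the maximal minors of $X$ such that $hN$ is a polynomial in these minors. Replacing $h$ by a power of the product of its $G_2$-translates, we may assume that $h$ is invariant under $G_1\otimes G_2$. Set
$$
\rho_s(X):=(1+s\,hN)X .
$$
Since $1+s\,hN$ is unipotent on the image of $X$, the maximal minors are unchanged, and so is $hN$. Thus $\rho$ is a homogeneous $\ga$-action commuting with $G_1\otimes G_2$. \qed

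\begin{exmp}
A finite, nilpotent, irreducible $G\subset\GL_n(\CC)$ is the tensor product of its Sylow subgroups. If $n$ is not a prime power, then Proposition~\ref{unequal.prop} shows that $\Cu(G)\neq\{1\}$.
\end{exmp}

Factors of equal dimension need a different construction.

\begin{prop}\label{equal.prop}
Let $\chr k=0$ and $\dim U=\dim W=a$. Assume that
\begin{enumerate}
\item $G_2$ acts by a character on some traceless $J\in\End(W)$ with distinct eigenvalues, and
\item there is a $G_1$-equivariant linear surjection $\pi:\mathfrak{sl}(U)\to T$, where $G_1$ acts faithfully on $\PP(T)$ and $\dim T<j(a-1-j)$ for some integer $j\geq 1$.
\end{enumerate}
Then $G:=G_1\otimes G_2$, acting on $\Hom(W,U)$, has $\Cu(G)\neq\{1\}$.
\end{prop}

Proof. For $X\in\Hom(W,U)$ set $Y:=XJ\adj(X)$ and $\beta:=\pi(Y)$. Up to scalars, $G_1$ acts on $Y$ by conjugation and $G_2$ acts trivially. Let $B\subset\PP(T)$ be the closure of the image of $X\mapsto[\beta]$. The matrices $Y$ span $\mathfrak{sl}(U)$, so $B$ spans $\PP(T)$. As $B$ is geometrically irreducible, $G_1$ acts faithfully on it.

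Set $L:=k(B)$ and $K:=L^{G_1}$. By descent, $U_L$ and $T_L$ have bases of $G_1$-invariant vectors. We write everything in these bases, so $\pi$ is a matrix over $K$. Let $\theta$ be a nonzero coordinate of $\beta$, and $Y_0:=Y/\theta$. The entries of $Y_0$ are $G$-invariant rational functions of $X$ of degree $0$, and their denominators are forms in $\beta$.

Since $Y_0$ has distinct eigenvalues, a general $z\in k^a$ is a cyclic vector for it. Let $U_i$ be the span of $z,Y_0z,\dots,Y_0^{i-1}z$. Let $\mathfrak n$ be the space of endomorphisms that kill $U_{j+1}$ and have image in $U_j$. It has dimension $j(a-1-j)$, and it has a basis $N_\alpha$ whose entries are polynomials in those of $Y_0z,\dots,Y_0^jz$.

For $N,N'\in\mathfrak n$ we have $NN'=NY_0N'=0$. Therefore conjugation by $1+N$ sends $Y_0$ to $Y_0+[N,Y_0]$, and it changes neither the vectors $Y_0^iz$ for $i\leq j$ nor the matrices $[N_\alpha,Y_0]$. Since $\dim\mathfrak n>\dim T$, Cramer's rule gives a nonzero $N\in\mathfrak n$ with $\pi([N,Y_0])=0$, whose entries are polynomials over $K$ in these unchanged quantities.

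The substitution $X\mapsto(1+sN)X$ conjugates $Y$ by $1+sN$, so it preserves $\beta$. Hence it preserves the two bases, $\theta$, and finally $N$. Viewed in $\End(U)$, $N$ is a $G$-equivariant rational function of degree $0$ whose denominators are forms in $\beta$. Clear these by a $G$-invariant form $h$ in $\beta$ of positive degree. Then $\rho_s(X):=(1+s\,hN)X$ is a homogeneous $\ga$-action commuting with $G$. \qed

\begin{say}[Proof of Theorem~\ref{counter.thm}]
For $j\geq 2$, choose a prime $q\equiv 1\bmod j$ different from $\chr k$, and an element $c$ of order $j$ modulo $q$. The matrices $\diag(\epsilon,\epsilon^c,\dots,\epsilon^{c^{j-1}})$ for $\epsilon\in\mu_q$ and the cyclic permutations generate a group scheme $M_j\cong\mu_q\rtimes\ZZ/j$. It is absolutely irreducible and contains no nontrivial scalars. Proposition~\ref{unequal.prop} applied to $M_a\otimes M_b$ gives (1). (In characteristic $0$ one can also take $S_{a+1}\times S_{b+1}\subset\GL_{ab}(\QQ)$.)

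For (2) it remains to treat $n=a^2$, where $a\geq 5$ is a prime. We use Proposition~\ref{equal.prop}. Let $J$ be the cyclic permutation matrix, and let $G_2$ be generated by $J$ and the matrices $\diag(1,\zeta,\dots,\zeta^{a-1})$ for $\zeta\in\mu_a$.

If $a\geq 7$, let $G_1=S_{a+1}$ act on its standard representation $U$. Then $T:=U$ is a direct summand of $\mathfrak{sl}(U)$, and $a<(a-1)^2/4$, so $j=(a-1)/2$ works.

If $a=5$, let $G_1\subset\PGL_2$ be the icosahedral group preserving the zeros of $xy(x^{10}+11x^5y^5-y^{10})$. Let $U$ and $T$ be the irreducible representations of $\PGL_2$ of dimensions $5$ and $3$. Then $j=2$ works. \qed
\end{say}

\section{Additive group actions}

In this section we prove Theorem~\ref{crit.thm}, and then attach a valuation to a homogeneous $\ga$-action.

\begin{lem}\label{degen.lem}
If $\Cu(G)\neq\{1\}$, then $G$ commutes with a homogeneous $\ga$-action.
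\end{lem}

Proof. Take $1\neq\phi\in\Cu(G)$ and set $\theta_t(\bx):=\phi^{-1}(t\phi(\bx))$. This is a polynomial in $t$ and $\bx$, it commutes with $G$, and $\theta_t\theta_{t'}=\theta_{tt'}$. If it were linear in $\bx$, it would equal its differential $t\bx$. Then $\phi$ would commute with the scalars and hence be the identity. So, writing
$$
\theta_{1+s}(\bx)=\bx+\textstyle\sum_{j,d\geq 1}s^j\theta_{j,d}(\bx)
$$
with $\theta_{j,d}$ homogeneous of degree $d$, the number $r:=\max\{(d-1)/j:\theta_{j,d}\neq 0\}$ is positive. Write $r=r_1/r_2$ with positive integers $r_i$. Then
$$
\epsilon^{r_2}\,\theta_{1+s\epsilon^{r_1}}(\epsilon^{-r_2}\bx)=\bx+\textstyle\sum s^j\epsilon^{r_1j-r_2(d-1)}\theta_{j,d}(\bx)
$$
is a polynomial in $\epsilon$. These maps compose by the law $(s,s')\mapsto s+s'+\epsilon^{r_1}ss'$. Setting $\epsilon=0$ gives the required action. \qed

\begin{say}[Invariants and slices]\label{slice.say}
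Let $\rho$ be a homogeneous $\ga$-action commuting with $G$; then $n\geq 2$. Let $A\subset k[\bx]$ be its ring of invariants, and let $\deg_s f$ be the degree of $f(\rho_s(\bx))$ in $s$. We use two standard facts, valid in every characteristic \cite[Sec.~2]{CML}. First, every factor of a nonzero element of $A$ lies in $A$. Second, if $u\in k[\bx]$ has the least positive $\deg_s$, and $h$ is the leading coefficient of $u(\rho_s(\bx))$ in $s$, then $h\in A$ and
$$
k[\bx]_h=A_h[u].
$$
In particular $\deg_sf=\deg_su\cdot\deg_uf$. By homogeneity, $A$ is graded, and we can choose $u$ and $h$ to be homogeneous.

The ring $A_h$ has a nonzero homogeneous element $t$ of degree $1$. Otherwise $x_1,x_2\in A_h[u]$ would have no constant term. Then $u$ would divide both in $k[\bx]_h$, and so it would be a unit of $A_h[u]$, which is absurd.

Let $K$ be the fraction field of $A$, and $K_0\subset K$ the subfield of elements of degree $0$. With $u_0:=u/t^{\deg u}$ we get
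$$
K=K_0(t)\qquad\mbox{and}\qquad k(\PP^{n-1})=K_0(u_0).
\eqno{(\ref{slice.say}.1)}
$$
\end{say}

\begin{say}[The limit variety]\label{limit.say}
Assume in addition that $G$ is irreducible over $k$. Write $\rho_s(\bx)=\bx+\cdots+s^M\lambda(\bx)$ with $\lambda\neq 0$. Then $\lambda:V\to V$ is homogeneous and $G$-equivariant. Let $Z\subset\PP^{n-1}$ be the closure of the image of the induced rational map. Thus the general orbit of $\rho$ tends to a point of $Z$ as $s\to\infty$.

The variety $Z$ is geometrically integral, and its linear span is $G$-stable and defined over $k$. So $Z$ spans $\PP^{n-1}$. A form $f$ of degree $e$ has $\deg_sf\leq Me$, with strict inequality iff $f$ vanishes on $Z$. Therefore all nonzero linear forms over $\bar k$ have the same $\deg_u$, which we denote by $m$. Also, every form of positive degree in $A$ vanishes on $Z$.

For $n=2$ this would make $Z$ a point, so $n\geq 3$. Then $K_0$ contains a nonconstant function. Cancelling common factors, we write it as $f_1/f_2$, where
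$$
f_1,f_2\in A\quad\mbox{are coprime forms of the same degree } e>0.
\eqno{(\ref{limit.say}.1)}
$$
Both vanish on $Z$, so $\dim Z\leq n-3$.
\end{say}

\begin{say}[Proof of Theorem~\ref{crit.thm} and Corollary~\ref{ed.cor}]
The equivalence is Lemma~\ref{degen.lem}, together with the remark at the start of Section~1. Part (1) follows from (\ref{slice.say}.1), and part (3) from (\ref{limit.say}).

For (2), send $f\in A^G$ to the automorphism $\bx\mapsto\rho_{f(\bx)}(\bx)$. This is a homomorphism $A^G\to\Cu(G)$. It is injective, because for $f\neq 0$ the last nonzero term $f^j\rho^{(j)}$ has larger degree than the others. Finally, $A^G$ has transcendence degree $n-1\geq 1$.

If $G$ is finite and irreducible and $\Cu(G)\neq\{1\}$, then the image of $\lambda:V\to V$ spans $V$ and has dimension at most $n-2$. So $G$ acts faithfully on it, and the essential dimension of $G$ is at most $n-2$. By \cite{KM}, the essential dimension over $\CC$ of a group of prime power order is the least dimension of a faithful representation. \qed
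\end{say}

From now on we work over $\bar k$, unless we say otherwise. We write $\ld(v)$ for the log discrepancy of a divisorial valuation $v$, that is, $1$ plus its discrepancy.

\begin{lem}\label{discrep.lem}
In the situation of {\rm (\ref{limit.say})}, $v:=-\deg_u$ is a divisorial valuation of $\bar k(\PP^{n-1})$. Its center is $Z$, and $\ld(v)=nm-1$.
\end{lem}

Proof. By (\ref{slice.say}.1), $v$ is the order of vanishing along the divisor $u_0=\infty$ of $\PP^1\times Y$, where $Y$ has function field $K_0$. For a form $f$ of degree $d$ we have
$$
v(f/x_1^d)=md-\deg_uf.
\eqno{(\ref{discrep.lem}.1)}
$$
This is nonnegative, and it is positive iff $f$ vanishes on $Z$. So the center is $Z$.

Let $\eta$ be a nonzero top degree form on $Y$. Since $K[u]$ is a localization of $\bar k[\bx]$, both $dx_1\wedge\dots\wedge dx_n$ and $du_0\wedge dt\wedge\eta$ generate its module of top degree forms. So their ratio is in $K^\times$. The form $\omega:=d(x_2/x_1)\wedge\dots\wedge d(x_n/x_1)$ generates the canonical sheaf of $\PP^{n-1}$ at the generic point of $Z$. Since $x_1/t$ is a function on $\PP^{n-1}$,
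$$
dx_1\wedge\dots\wedge dx_n=x_1^n\,\frac{dx_1}{x_1}\wedge\omega=x_1^n\,\frac{dt}{t}\wedge\omega .
$$
Hence $\omega=\psi\,du_0\wedge\eta$ with $x_1^n\psi\in K^\times$, and so $v(\psi)=nm$. As $du_0$ has a double pole at infinity, the discrepancy is $nm-2$. \qed

\section{Limit varieties of codimension 2}

Keep the notation of (\ref{limit.say}), and assume that $Z$ has codimension $2$ and degree $\delta$. We use the lemmas of Section~\ref{lemmas.sec}, which are independent of the rest of the paper.

\begin{say}[Two inequalities]\label{ineq.say}
Let $(R,\mm)$ be the local ring of $\PP^{n-1}$ at the generic point of $Z$. We view forms as elements of $R$ by setting $x_1=1$. Replacing $f_1,f_2$ in (\ref{limit.say}.1) by general linear combinations, we may assume that they have the same multiplicity along $Z$. Set
$$
\mu:=\tfrac ne\mult_Zf_i .
$$
By Lemma~\ref{discrep.lem} and (\ref{discrep.lem}.1), $\tfrac ne v(f_i)=nm>\ld(v)$. So Lemma~\ref{monomial.lem} gives generators $x,y$ of $\mm$ with $w:=v(y)/v(x)\geq 1$ such that the monomial valuation $v_w$ with weights $(1,w)$ satisfies
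$$
\tfrac ne\,v_w(f_i)>1+w\qquad\mbox{for } i=1,2.
\eqno{(\ref{ineq.say}.1)}
$$
Since $v_w(f_i)\leq w\mult_Zf_i$, it follows that
$$
\mu>1+\tfrac1w .
\eqno{(\ref{ineq.say}.2)}
$$
B\'ezout's theorem gives $\delta\cdot\len R/(f_1,f_2)\leq e^2$. By Lemma~\ref{length.lem}, therefore,
$$
4\delta\leq\delta\,\frac{(1+w)^2}{w}<n^2 .
\eqno{(\ref{ineq.say}.3)}
$$
\end{say}

\begin{say}[The distinguished normal direction]\label{direction.say}
Assume that $Z$ is smooth and $\mu\leq 2$. Then $w>1$ by (\ref{ineq.say}.2). Let $\cL$ be the saturated rank $1$ subsheaf of the normal bundle $\cN_Z$ that is generically annihilated by $dy$.

The ideal $(y,x^2)\subset R$ consists of the elements with $v(f)>v(x)$. By (\ref{discrep.lem}.1), the forms of a given degree in this ideal are described by a bound on $\deg_s$. Hence $\cL$ is $G$-invariant and defined over $k$.
\end{say}

\begin{lem}\label{blowup.lem}
In the situation of {\rm (\ref{direction.say})}, let $n=4$ or $5$. Let $C\subset\PP^3$ be $Z$ itself if $n=4$, and a general hyperplane section of $Z$ if $n=5$. Assume that $C$ is rational and that its ideal sheaf is generated by forms of degree $\sigma$. Then there is a number $\iota>(1+w-\mu)^2/(w-1)$ such that
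$$
\bigl(\sigma\delta-\deg\cL|_C\bigr)\,\iota\leq\sigma n^2-2n\delta\mu+\bigl((4-\sigma)\delta-2\bigr)\mu^2 .
$$
\end{lem}

Proof. Blow up $Z$. Let $F$ be the exceptional divisor, $H$ the pull-back of a hyperplane, and $D_i$ the birational transform of $(f_i=0)$. Then $\Xi:=(n/e)^2D_1\cdot D_2$ is an effective cycle of class $(nH-\mu F)^2$. The sheaf $\cL$ defines a rational section $Z_1$ of $F\to Z$. Let $\iota$ be the coefficient of $Z_1$ in $\Xi$.

At the generic point of $Z_1$ we have the parameters $x,y/x$, and $v_w$ is the monomial valuation with weights $(1,w-1)$ in them. By (\ref{ineq.say}.1), the local equation of $D_i$ has value greater than $\frac en(1+w-\mu)>0$. So Lemma~\ref{length.lem} gives the lower bound for $\iota$.

If $n=5$, restrict everything to a general member of $|H|$. In both cases we are now on the blow-up of $\PP^3$ along $C$, where
$$
H^3=1,\quad H^2F=0,\quad HF^2=-\delta,\quad F^3=2-4\delta,\quad F\cdot Z_1=\deg\cL|_C .
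$$
Since $\sigma H-F$ is nef, $\iota\,(\sigma H-F)\cdot Z_1\leq(\sigma H-F)\cdot(nH-\mu F)^2$. This is the claimed inequality. \qed

\section{Low dimensions}

We prove Theorem~\ref{low.thm}. Suppose that $G$ is finite and irreducible over $k$, and that $\Cu(G)\neq\{1\}$. Then (\ref{limit.say}) gives a variety $Z$ that spans $\PP^{n-1}$ and has dimension at most $n-3$. This is impossible for $n\leq 3$.

\begin{say}[Dimension 4]\label{dim4.say}
Here $Z$ is a curve, and $\delta\leq 3$ by (\ref{ineq.say}.3). So $Z$ is a twisted cubic, and (\ref{ineq.say}.3) also gives $w<3$. The secant lines of $Z$ are dense in $\PP^3$, hence $\mu\leq 2$, and $\cL$ is defined.

For $z\in Z$, the direction $\cL_z$ and the tangent line span a plane. It cuts out a divisor $2z+\tau(z)$ on $Z$. This defines a $G$-equivariant morphism $\tau:Z\to Z$ over $k$, say of degree $a\geq 0$. The equations of these planes form the line bundle $(\cN_Z/\cL)^*(1)$, and as binary cubics they show that its degree is $-(a+2)$. Since $\deg\cN_Z=10$, we get $\deg\cL=5-a$.

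Now apply Lemma~\ref{blowup.lem} with $\sigma=2$. As $(1+w-\mu)^2\geq 4(w-1)(2-\mu)$, we obtain
$$
4(a+1)(2-\mu)<4(2-\mu)(4-\mu).
$$
Thus $\mu<2$ and $a+1<4-\mu<3$, so $a\leq 1$. If $\tau$ is not the identity, then its fixed scheme has length $a+1\leq 2$. It spans a $G$-invariant point or line defined over $k$, a contradiction.

So $\tau$ is the identity, and our planes are the osculating planes. Choose affine coordinates $z_1,z_2,z_3$ in which $Z$ is parametrized by $(t,t^2,t^3)$. The function $y_0:=z_3-3z_1z_2+2z_1^3$ vanishes on $Z$. Its differential there is $dz_3-3t\,dz_2+3t^2dz_1$, which defines the osculating plane. So $y$ is a unit times $y_0$ modulo $\mm^2$.

Restrict to the generic tangent line $(t+s,\ t^2+2ts,\ t^3+3t^2s)$. There the elements of $\mm$ have order at least $2$ in $s$, and $y_0=2s^3$. So $x$ has order at least $2$, and $y$ has order at least $3$. By (\ref{ineq.say}.1), and since $1<w<3$, the order of $f_i$ is greater than
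$$
\tfrac e4\,(1+w)\min\{2,\tfrac3w\}\geq e .
$$
As $\deg f_i=e$, both $f_1$ and $f_2$ vanish on the surface swept out by the tangent lines. This contradicts (\ref{limit.say}.1). \qed
\end{say}

For the rest of the section $n=5$.

\begin{say}[Normal subgroups]\label{clifford.say}
Let $k^s$ be the separable closure of $k$. We identify $G$ with $G(k^s)$, and write $\bar G$ for its image in $\PGL_5$. Let $\Gamma$ be the group of semilinear maps of $V_{\bar k}$ generated by $G$ and $\gal(k^s/k)=\aut(\bar k/k)$. From now on, {\it invariant} means $\Gamma$-stable.

By Galois descent, $V_{k^s}$ has no invariant subspaces other than $0$ and itself. Let $Q\subset G$ be normal in $\Gamma$. As in Clifford's theorem, $V_{k^s}$ is a semisimple $Q$-module whose isotypic components are permuted transitively by $\Gamma$. Simple $k^s[Q]$-modules are absolutely simple, and $5$ is a prime. So one of the following holds.
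\begin{enumerate}
\item $Q$ consists of scalars.
\item $Q$ is absolutely irreducible.
\item $Q$ is diagonal with five distinct characters, and $\Gamma$ permutes its five fixed points in $\PP^4$ transitively.
\end{enumerate}
The group $G$ itself is of type (2) or (3). So every $G$-submodule of $V_{\bar k}$ is defined over $k^s$. We conclude that {\it neither $V_{\bar k}$ nor its dual has a nonzero proper invariant subspace.}
\end{say}

\begin{lem}\label{nocurve.lem}
There is no $\Gamma$-equivariant rational map from $\PP^4$ to $\PP^4$, or to the Grassmannian of lines in $\PP^4$, whose image is a curve.
\end{lem}

Proof. Suppose there is one. The normalization $B$ of the curve is isomorphic to $\PP^1$. The kernel of the $G$-action on $B$ preserves infinitely many subspaces, so it consists of scalars by (\ref{clifford.say}). Thus $\bar G$ is a nontrivial subgroup of $\aut(B)\cong\PGL_2(\bar k)$.

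There is no invariant set of one or two points in $B$, because two lines do not span $\PP^4$. So no nontrivial characteristic subgroup of $\bar G$ has a fixed point on $B$. By Dickson's classification \cite[Ch.~3, \S6]{Suz}, two possibilities remain.

First, $\chr k\neq 2$ and $\bar G$ contains a Klein four-group. The commutators in its preimage are scalars $c$ with $c^2=c^5=1$. So the preimage is abelian and has a fixed point on $\PP^4$. It has none on $B$, contradicting Lemma~\ref{fixed.lem}.

Second, $\chr k=2$ and $\bar G\cong\SL_2(\FF_{2^j})$ with $j\geq 2$. Then $G$ is of type (2). The Schur multiplier of $\bar G$ has order at most $2$, so its projective representations in characteristic $2$ lift to linear ones. The irreducible ones have dimension a power of $2$ by \cite{Ste}, a contradiction. \qed
\medskip

Therefore $Z$ is a surface, and $3\leq\delta\leq 6$ by (\ref{ineq.say}.3). Let $C\subset\PP^3$ be a general hyperplane section of $Z$. It is an integral curve that spans $\PP^3$, and the restrictions of $f_1,f_2$ to $\PP^3$ are coprime.

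\begin{say}[Degree 6]
If $\delta=6$, then (\ref{ineq.say}.3) gives $w<\frac32$, so $\mu>\frac53$ by (\ref{ineq.say}.2).

Let $\Sigma\subset Z$ be the closed set where the embedding dimension is $4$. If $\Sigma$ is infinite, then its $1$-dimensional part is invariant, hence not a line. So $C$ has two points of embedding dimension $3$, and these have multiplicity at least $3$. A plane through them and a further point of $C$ meets $C$ with multiplicity at least $7$, which is impossible.

Thus $\Sigma$ is finite. Away from $\Sigma$ the surface $Z$ has hypersurface singularities, so $C$ is a local complete intersection. Now Lemma~\ref{trisec.lem} gives $\mu\leq\frac53$, a contradiction.
\end{say}

\begin{say}[Degree at most 5]\label{small.say}
The $1$-dimensional part of the singular locus of $Z$ is invariant. If it is not empty, it spans $\PP^4$, so its degree is at least $3$. Then $C$ has three singular points, and a plane through them meets $C$ with multiplicity at least $6$. This is impossible, so $Z$ has isolated singularities and $C$ is smooth, say of genus $g$. By Clifford's inequality $\cO_C(1)$ is nonspecial, so $g\leq\delta-3$.

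Let $S$ be the minimal resolution of the normalization of $Z$. The curve $C\subset S$ is nef and $K_S\cdot C=2g-2-\delta<0$, so $S$ is birationally ruled. It is dominated by $\PP^4$, hence rational. Thus $H^0(S,\cO_S(1))\to H^0(C,\cO_C(1))$ is onto, and $|\cO_S(1)|$ maps $S$ birationally onto a linearly normal surface
$$
Z'\subset\PP^{\delta+1-g}
$$
of degree $\delta$. The surface $Z$ is a birational, $\Gamma$-equivariant linear projection of $Z'$, from a center disjoint from $Z'$.

The hyperplane section $C'\cong C$ of $Z'$ is embedded by a complete linear system of degree at least $2g+1$, so it is projectively normal. Since $Z'$ is linearly normal, restriction is an isomorphism from the quadrics containing $Z'$ to those containing $C'$. For $(\delta,g)=(5,2),(5,1),(4,1)$ this space has dimension $1,5,2$, respectively. We exclude these three cases, and then the case $g=0$.
\end{say}

\begin{say}[The case $(\delta,g)=(5,2)$]
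Here $Z=Z'$ lies on a unique quadric. Surfaces on a smooth quadric threefold have even degree, so the quadric is singular. Its singular locus is an invariant linear subspace, a contradiction.
\end{say}

\begin{say}[The case $(\delta,g)=(5,1)$]
The center of projection is a point $o\in\PP^5$. It lies in the span of the elliptic normal quintic $C'$, which is cut out by quadrics, and $o\notin C'$. So the quadrics containing $Z'$ and $o$ form a space of dimension $4$.

Extend $x_1,\dots,x_5$ by a coordinate $x_6$. Each of these quadrics has the form $x_6\ell(\bx)+q(\bx)$. The linear forms $\ell$ make up an invariant subspace of $V^*_{\bar k}$ of dimension at most $4$, so they all vanish. Then $Z$ lies on several independent quadrics, which is impossible for $\delta=5$.
\end{say}

\begin{say}[The case $(\delta,g)=(4,1)$]
Now $Z=Z'$ is the base locus of a pencil of quadrics. We first show that it is smooth. Otherwise its singular points span $\PP^4$, and we may assume that the five coordinate points are singular. Write the pencil as $\sum_{i<j}c_{ij}x_ix_j$ with $c_{ij}\in\bar k^2$, and join $i$ to $j$ if $c_{ij}\neq 0$. By the Jacobian criterion, the $c_{ij}$ along each connected component of this graph are proportional. So there are two components containing edges, and one of them is a single edge. Then the pencil contains a reducible quadric $x_ix_j$, which is impossible.

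Let $\chr k=2$. The polar forms of the quadrics are alternating. If one of them had rank at most $2$, that quadric would be singular along a line, and $Z$ would be singular. So they all have rank $4$. The radical is spanned by the vector of $4\times 4$ Pfaffians, which is a quadratic function on the pencil. Hence the radicals span a nonzero invariant subspace of dimension at most $3$, a contradiction.

Let $\chr k\neq 2$. Then the pencil is diagonalizable and has exactly five singular members \cite[Prop.~2.1]{Rei}. Their vertices are linearly independent and do not lie on $Z$, and $\Gamma$ must permute them transitively. The subgroup of $G$ fixing all the vertices is abelian, so it has a fixed point on $Z$ by Lemma~\ref{fixed.lem}. It is therefore not of type (\ref{clifford.say}.3), and it consists of scalars.

Thus $\bar G$ is a nontrivial normal subgroup of a transitive subgroup of $S_5$, so it is transitive. It acts faithfully on the pencil. It does not contain $A_5$, since a Klein four-group has no fixed point on $\PP^1$. Hence $\bar G$ has a normal Sylow subgroup of order $5$.

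The preimage $Q\subset G$ of this subgroup is abelian and of type (\ref{clifford.say}.3). By Lemma~\ref{fixed.lem}, one of its five fixed points lies on $Z$, so all of them do. On the other hand, $Q$ fixes a member of the pencil. This member is smooth, since $Q$ permutes the singular ones cyclically. Its polar form pairs off the five eigenlines of $Q$, so some eigenline is paired with itself. The corresponding fixed point is not on $Z$, a contradiction.
\end{say}

\begin{say}[The case $g=0$]
Here $Z'$ is a surface of minimal degree. So it is a rational normal scroll, possibly a cone, or the Veronese surface \cite{EH}. A scroll of degree at least $3$ has a unique ruling by lines, and this contradicts Lemma~\ref{nocurve.lem}.

So $\delta=4$, $Z'\cong\PP^2=\PP(W)$, and $V^*_{\bar k}\subset\sym^2W^*$ is a base point free hyperplane. It is the kernel of a symmetric bilinear form $o$ on $W^*$. A radical of dimension $2$ would give a base point. A radical $\langle\ell\rangle$ of dimension $1$ would give the invariant subspace $\ell\cdot W^*\subset V^*_{\bar k}$. Thus $o$ is nondegenerate. It follows that the center of projection is not in the span of a length $2$ subscheme of $Z'$, since such a subscheme lies on a line of $\PP^2$. Hence $Z\cong\PP^2$ is smooth.

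The curve $C$ is a smooth rational quartic. It has type $(1,3)$ on a smooth quadric, so its ideal sheaf is generated by cubics. Lemma~\ref{trisec.lem} gives $\mu\leq\frac53$, so $\cL$ is defined. Being saturated of rank $1$, it is a line bundle $\cO_{\PP^2}(j)$, and $\deg\cL|_C=2j$.

We claim that $j\geq 2$. By (\ref{ineq.say}.2), $w-1>\frac{2-\mu}{\mu-1}\geq 2-\mu$. The function $z\mapsto(z+2-\mu)^2/z$ is increasing for $z\geq 2-\mu$. So the number $\iota$ of Lemma~\ref{blowup.lem} satisfies
$$
\iota>(2-\mu)\,\frac{\mu^2}{\mu-1}\geq\frac{25}{6}\,(2-\mu).
$$
If $j\leq 1$, then that lemma, with $\sigma=3$, gives
$$
\tfrac{125}{3}(2-\mu)<75-40\mu+2\mu^2,\qquad\mbox{that is,}\qquad(3\mu-5)(2\mu+5)>0 .
$$
This contradicts $\mu\leq\frac53$, and proves the claim.

Finally, $\cO_Z(1)=\cO_{\PP^2}(2)$, and the tangent bundle of $\PP^2$ twisted by $\cO_{\PP^2}(-2)$ has no $H^0$ and no $H^1$. The normal bundle sequence and the Euler sequence of $\PP^4$ therefore give an equivariant isomorphism
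$$
H^0\bigl(Z,\cN_Z\otimes\cO_Z(-1)\bigr)\cong V_{\bar k}.
$$
The sections of $\cL\otimes\cO_Z(-1)$ form an invariant subspace of dimension $\binom j2$. This is neither $0$ nor $5$, a contradiction. The proof of Theorem~\ref{low.thm} is complete. \qed
\end{say}

\section{Valuations, trisecants and fixed points}\label{lemmas.sec}

We collect the auxiliary results used above. The ground field is algebraically closed, of any characteristic. Let $(R,\mm)$ be the local ring of a smooth variety at the generic point of a subvariety of codimension $2$. For generators $x,y$ of $\mm$ and rational $w>0$, let $v_w$ be the monomial valuation with $v_w(x)=1$ and $v_w(y)=w$.

\begin{lem}\label{length.lem}
If $f_1,f_2\in\mm$ are coprime and $v_w(f_i)\geq\nu>0$, then
$$
\len R/(f_1,f_2)\geq\nu^2/w .
$$
\end{lem}

Proof. The length equals the multiplicity of the ideal $(f_1,f_2)$. The $j$th power of this ideal is contained in $\{f: v_w(f)\geq j\nu\}$, whose colength is asymptotic to $j^2\nu^2/(2w)$. \qed
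\medskip

Over $\CC$, log canonical thresholds of plane curves are computed by weighted blow-ups; this goes back to Varchenko, see \cite[Ch.~6]{KSC}. We need a version for an arbitrary residue field, with coordinates adapted to a given valuation.

\begin{lem}\label{monomial.lem}
Let $v$ be a divisorial valuation centered at $\mm$. There are generators $x,y$ of $\mm$ with $w:=v(y)/v(x)\geq 1$ such that, for all nonzero $f\in R$ and rational $c>0$,
$$
c\,v(f)>\ld(v)\quad\Longrightarrow\quad c\,v_w(f)>1+w .
$$
\end{lem}

Proof. We first recall inversion of adjunction for surfaces.
\medskip

{\it Claim \ref{monomial.lem}.1.} Let $D$ be a regular curve through a closed point $P$ of a regular surface. Let $\Delta$ be an effective $\QQ$-divisor not containing $D$, with $(\Delta\cdot D)_P\leq 1$. Then $D+\Delta$ is log canonical at $P$.
\medskip

Here intersection numbers are lengths over the local ring at $P$. We use induction on the number of point blow-ups needed to reach a given divisor. Blow up $P$. The exceptional curve $E$ gets the coefficient $\nu:=\mult_P\Delta\leq 1$. At $\tilde D\cap E$ the hypothesis holds for $\tilde D$ and $\tilde\Delta+\nu E$. At every other point of $E$ it holds for $E$ and $\tilde\Delta$. This proves the claim.

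In particular, $v(y)\leq\ld(v)$ for all $y\in\mm\setminus\mm^2$. Choose such a $y$ with $v(y)$ maximal, and any $x$ with $\mm=(x,y)$. Write $w=b/a$ in lowest terms, so $b\geq a$. Let $E$ be the exceptional curve of the blow-up with weights $(a,b)$. It has $\ord_E=a\,v_w$ and log discrepancy $a+b$. It is a projective line over $R/\mm$ with coordinate $\theta=y^a/x^b$, and $v(\theta)=0$.

If the center of $v$ is $E$, there is nothing to prove. Otherwise it is a closed point $P\in E$ with $\theta\neq 0,\infty$, and both the surface and $E$ are regular there. If $a=1$ and $\deg P=1$, then $v(y-\gamma x^b)>v(y)$ for some unit $\gamma\in R$, contrary to the choice of $y$. So $a\deg P\geq 2$.

Suppose that $c\,v(f)>\ld(v)$ but $c\ord_Ef\leq a+b$. Let $\tilde D$ be the birational transform of $(f=0)$. Then $E+c\tilde D$ is not log canonical at $P$, so $c\,(\tilde D\cdot E)_P>1$ by the claim. The initial form of $f$ is a monomial times a polynomial in $\theta$ of degree at most $(\ord_Ef)/(ab)$. Therefore
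$$
\deg P<c\,(\tilde D\cdot E)_P\deg P\leq\frac{a+b}{ab}\leq\frac2a ,
$$
a contradiction. \qed

\begin{lem}\label{trisec.lem}
Let $C\subset\PP^3$ be an integral, local complete intersection curve that spans $\PP^3$. Assume that $C$ is a smooth rational quartic, or that $\deg C=6$. If two coprime forms of degree $e$ have multiplicity at least $j$ along $C$, then $3j\leq e$.
\end{lem}

Proof. We claim that every smooth point $P\in C$ lies on a line that meets $C$ in a scheme of length at least $3$. If not, the planes through $P$ give a very ample subsystem of $|\cO_C(1)(-P)|$. So $C$ is isomorphic to a plane curve $C_0$ of degree $\deg C-1$. For a rational quartic this contradicts the genus formula. If $\deg C=6$, then $C_0$ has arithmetic genus $6$ and dualizing sheaf $\cO_{C_0}(2)$. By Riemann--Roch,
$$
h^0\bigl(\cO_C(1)\bigr)=1+h^0\bigl(\cO_{C_0}(1)(-P)\bigr)=3,
$$
again a contradiction.

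So there are infinitely many such lines. As $C$ is a local complete intersection, the symbolic powers of its ideal sheaf $I$ agree with the ordinary ones. Thus both forms are sections of $I^j(e)$. If $3j>e$, they both vanish on all of these lines, so they have a common factor. \qed

\begin{lem}[{Koll\'ar--Szab\'o \cite[A.2]{KS}}]\label{fixed.lem}
Let $Q$ be a finite abelian group and $X\map Y$ a $Q$-equivariant rational map of varieties, with $Y$ proper. If $Q$ fixes a smooth point of $X$, then it fixes a point of $Y$. \qed
\end{lem}

\end{document}
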